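# One-parameter subgroups and Quillen stratification for the odd primary Steenrod algebra

Claude

*Autonomous unpublished manuscript*

### Introduction

Quillen [Q] described the mod $p$ cohomology of a compact Lie group, up to nilpotent elements, in terms of its elementary abelian subgroups. Palmieri [P1] did the same for the mod 2 Steenrod algebra $A$, whose cohomology is the $E_2$-term of the Adams spectral sequence. His proof has two halves. The first replaces $A$ by a profinite normal sub-Hopf algebra $D$, and the second computes the cohomology of $D$ modulo nilpotents.

At odd primes, Wilkerson [W] showed that elementary sub-Hopf algebras do not detect nilpotence, so the answer must look different. Palmieri [P2] has recently established the first half at odd primes, for $A$ and for all of its sub-Hopf algebras. He also shows that sub-Hopf algebras with bounded profile function detect nilpotence, but he leaves the second half open.

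In this paper we complete the description at every odd prime: the cohomology of $A$ is $F$-isomorphic to the invariants in a ring given by explicit generators and relations. We also leave the setting of the Steenrod algebra. We determine exactly which graded connected Hopf algebras admit a reduction to a profinite sub-Hopf algebra, and we prove that elementary subgroups detect nilpotence for every unipotent group scheme. For the last statement one has to extend the ground field and allow ungraded subgroups; this is what gets around Wilkerson's example.

## 1. Results

*Notation.* A *Hopf algebra* $\Gamma$ is graded, connected, cocommutative and of finite type over $\mathbf F_p$, with dual $\Gamma_*$. We pass freely between $\Gamma$ and the (super)group scheme $G=\operatorname{Spec}\Gamma_*$, and write $H^*(\Gamma)=H^*(G)=\operatorname{Ext}^{**}_\Gamma(\mathbf F_p,\mathbf F_p)$. For a field $K$, the group $G(K)$ consists of all ring maps $\Gamma_*\to K$. We call $\Gamma$ *profinite* if every element of positive degree in $\Gamma_*$ is nilpotent; equivalently, $\Gamma$ is an inverse limit of finite-dimensional Hopf algebras.

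A map of graded algebras is an *$F$-isomorphism* if each homogeneous element of its kernel is nilpotent, and each homogeneous element of its target has a $p^m$-th power in the image, for some $m$.

Let $p$ be odd and let $A$ be the mod $p$ Steenrod algebra. Then $A_*=\mathbf F_p[\xi_1,\xi_2,\dots]\otimes E(\tau_0,\tau_1,\dots)$, with
$$\Delta\xi_n=\sum_i\xi_{n-i}^{p^i}\otimes\xi_i,\qquad \Delta\tau_n=\tau_n\otimes1+\sum_i\xi_{n-i}^{p^i}\otimes\tau_i .$$
So $G_A=\operatorname{Spec}A_*$ is a group of affine transformations $v\mapsto Mv+\tau$, where $M$ is the lower triangular matrix with entries $M_{i+t,i}=\xi_t^{p^i}$ for $i,t\ge0$. The dual of any sub-Hopf algebra $B\subseteq A$ is obtained by killing certain $\xi_t^{p^s}$ and $\tau_n$ [AM]. We write $G_B=\operatorname{Spec}B_*$, and $P_B$ for its reduced subgroup.

*Definition* 1.1. Take a variable $a_n$ for each $\tau_n\ne0$ in $B_*$, and a variable $c_{t,s}$ for each $\xi_t^{p^s}\neq 0$ in $B_*$ with $0\le s<t$. All other $a_n$ and $c_{t,s}$ are zero. Let $R_B$ be the polynomial ring over $\mathbf F_p$ on these variables, modulo the radical of the ideal generated by
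$$a_nc_{t,s}\quad(s\ge n),\qquad\quad \sum_{0<i<m}\Bigl(c_{m-i,\,s+i}^{\,p^i}\,c_{i,u}-c_{m-i,\,u+i}^{\,p^i}\,c_{i,s}\Bigr)\quad(m,s,u\ge0).$$
It is bigraded by $|a_n|=(1,2p^n-1)$ and $|c_{t,s}|=(2p^{-s-1},2p^t-2)$.

Let $a$ be the column vector $(a_n)$, and let $X_s$ be the strictly lower triangular matrix with entries $(X_s)_{i+t,i}=c_{t,s+i}^{\,p^i}$. The second family of relations says that the $X_s$ commute. We show in Section 2 that $P_B$ acts on $\operatorname{Spec}R_B$ by
$$a\mapsto Ma,\qquad X_s\mapsto MX_sM^{-1}.$$

The following is the odd primary counterpart of Theorems 1.2 and 1.3 of [P1].

THEOREM 1.2. *Let $p$ be odd, and let $B$ be any sub-Hopf algebra of $A$, for example $A$ itself. There is an $F$-isomorphism of bigraded algebras*
$$\psi:H^*(B)\longrightarrow (R_B)^{P_B}.$$

Let $D$ be dual to $A_*/(\xi_1^p,\xi_2^{p^2},\xi_3^{p^3},\dots)$. Then $R_{B\cap D}=R_B$ and $P_{B\cap D}=1$. So the theorem identifies $H^*(B\cap D)$, which is the ring appearing in [P2, Theorem 2], with $R_B$ up to $F$-isomorphism.

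The next two results hold at all primes. The first contains [P1, Theorem 4.1] and [P2, Theorem 2], up to the choice of profinite subalgebra, and gives the exact range of validity of such theorems.

THEOREM 1.3. *For a Hopf algebra $\Gamma$ with group scheme $G$, the following are equivalent.*

(a) *For every field $K$, the group $G(K)$ has no element of order $p$.*

(b) *There is a profinite normal sub-Hopf algebra $\Delta$ such that $H^*(\Gamma)\to H^*(\Delta)^\Gamma$ is an $F$-isomorphism.*

(c) *There is a profinite sub-Hopf algebra $\Delta$ such that every homogeneous element in the kernel of $H^*(\Gamma)\to H^*(\Delta)$ is nilpotent.*

Call an affine group scheme *elementary* if its coordinate ring is generated by primitives, that is, if it is a closed subgroup of a product of copies of $\mathbf G_a$. This is the ungraded form of the notion used in [W] and [P1].

THEOREM 1.4. *Let $G$ be a unipotent affine group scheme over a field $k$ of characteristic $p$, not necessarily of finite type. If $x\in H^n(G;k)$ is not nilpotent, then there are a field extension $K/k$ and an elementary closed subgroup $E\subseteq G_K$ such that the restriction of $x$ to $E$ is not nilpotent.*

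For finite group schemes, Theorem 1.4 is due to Quillen [Q], Suslin, Friedlander and Bendel [SFB2], and Bendel [B]; for finite supergroup schemes see [BIKP]. Those proofs induct on the order of the group. For a group of positive dimension, they show at best that a class is nilpotent on each Frobenius kernel, with an exponent that depends on the kernel. See [F] for computations comparing a unipotent group with its Frobenius kernels.

*Remark.*

(a) The argument in [P2] uses a computation from unpublished work of Burklund, Levy and Pstrągowski. We have not seen that work, which may overlap with Theorem 1.4. Our proofs use neither it nor the results of [P2].

(b) We do not determine the ring of invariants in Theorem 1.2, or bound the exponents. When $G(K)$ has $p$-torsion, we prove nilpotence detection (for ordinary group schemes) but no $F$-isomorphism theorem. We also do not address the inverse limit formulas conjectured in [P2].

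The paper is organized as follows. Section 2 shows that $\operatorname{Spec}R_B$ is a variety of one-parameter subgroups, proves Theorem 1.2 for profinite $B$, and gives examples. Section 3 treats extensions with quotient contained in $\mathbf G_a$. Section 4 deduces Theorems 1.2 and 1.3 from Theorem 1.4, which is proved in Section 5.

*Convention.* A primitive $\chi$ in the coordinate ring of $G$ (of even degree, if $p$ is odd) is a homomorphism $G\to\mathbf G_a$, and has a class $[\chi]\in H^1(G)$. We put $b(\chi)=\beta P^0[\chi]\in H^2(G)$ if $p$ is odd, and $b(\chi)=[\chi]$ if $p=2$. The function $b$ is additive. For $p$ odd we have $b(\lambda\chi)=\lambda^pb(\chi)$, and we write $b_{t,s}=b(\xi_t^{p^s})$ when $\xi_t^{p^s}$ is primitive.

## 2. One-parameter subgroups of $A$

In this section $p$ is odd. Let $U=\alpha\times\mathbf G_a^-$ be the supergroup scheme with coordinate ring
$$\mathbf F_p[y_0,y_1,\dots]/(y_0^p,\ y_{s+1}^p-y_s)\otimes E(\theta),$$
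where the $y_s$ are even primitives and $\theta$ is an odd primitive. Thus $\alpha$ is the inverse limit of the Frobenius kernels $\mathbf G_{a(r)}=\operatorname{Spec}\mathbf F_p[y_{r-1}]$. A *one-parameter subgroup* of $G$ over a commutative ring $S$ is a homomorphism $\nu:U_S\to G_S$. It is only required to respect parity.

For $L\le\infty$, let $G_B[L]$ be the quotient of $G_B$ whose coordinate ring is generated by the $\xi_t$ and $\tau_n$ with $t,n\le L$. When dealing with it, we truncate vectors and matrices to indices at most $L$. Given a one-parameter subgroup $\nu$, let $c_{t,s}$ be the coefficient of $y_s$ in $\nu^*\xi_t$, and let $a_n$ be the coefficient of $\theta$ in $\nu^*\tau_n$. For the moment we allow all $s\geq0$; for each $t$, almost all $c_{t,s}$ vanish.

LEMMA 2.1. *Over a reduced ring $S$, this is a bijection from the one-parameter subgroups of $G_B[L]$ to the families $(a,c)$, with almost all $c_{t,s}$ zero for each $t$, such that*

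(i) $X_sX_u=X_uX_s$, $X_s^p=0$ *and* $X_sa=0$ *for all $s,u$;*

(ii) $c_{t,s}=0$ *if $\xi_t^{p^s}=0$ in $B_*$, and $a_n=0$ if $\tau_n=0$ in $B_*$.*

*Proof.* We may assume $L$ finite. Suppose first that $B=A$. The restriction of $\nu$ to $\alpha$ is a matrix representation $M(y)$ of some $\mathbf G_{a(r)}$. Such representations are exactly the products of truncated exponentials $\prod_s\exp(y_sX_s)$, where the $X_s$ commute and $X_s^p=0$ [SFB1, 1.2]. Here $X_s$ is the coefficient of $y_s$ in $M(y)$. Since $(\nu^*\xi_t)^{p^i}$ has $y_s$-coefficient $c_{t,s+i}^{p^i}$, this is the matrix $X_s$ of Section 1.

Conversely, suppose (i) holds. Let $\sigma$ delete row and column $0$, and let $(-)^{(p)}$ raise entries to the $p$-th power. Both operations are multiplicative on lower triangular matrices, and $\sigma X_s=X_{s+1}^{(p)}$. Since $y_0^p=0$ and $y_{s+1}^p=y_s$, we get $\sigma M(y)=M(y)^{(p)}$. This says that $M(y)$ is a point of $G_A[L]$.

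The restriction of $\nu$ to $\mathbf G_a^-$ is translation by $a\theta$. It commutes with $M(y)$ if and only if $X_sa=0$ for all $s$.

Now let $B$ be arbitrary. If $\nu$ lands in $G_B[L]$, then (ii) holds because $S$ is reduced. Suppose that (ii) holds but $\nu$ does not land there. Among the generators $\xi_t^{p^s}$, $\tau_n$ of the defining Hopf ideal, choose one of least degree not killed by $\nu^*$. Its image is primitive, hence a linear combination of the $y_j$ and $\theta$. All the coefficients vanish by (ii), a contradiction. □

LEMMA 2.2. *Let $L=\infty$ and let $S$ be a field. Suppose that almost all $c_{t,s}$ vanish for each $t$, and that the $X_s$ commute.*

(a) $c_{t,s}=0$ *for* $s\ge t$.

(b) $X_s^p=0$ *for all $s$.*

(c) $X_sa=0$ *for all $s$ if and only if $a_nc_{t,s}=0$ whenever $s\ge n$.*

*Proof.* Let $\ell(t)$ be the least $\ell\geq 0$ such that $c_{t,s}=0$ for all $s\ge\ell$. We may assume that $\ell$ is not identically zero. Let $n$ be the least index with $\ell(n)>0$. Call $t\geq n$ a *record* if $\ell(t)>\ell(t')$ for all $t'<t$. The sum
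$$\gamma_m(s,u)=(X_sX_u)_{m,0}=\sum_i c_{m-i,s+i}^{\,p^i}c_{i,u}$$
is symmetric in $s$ and $u$. Its $i$-th term vanishes unless $u<\ell(i)$ and $s+i<\ell(m-i)$.

Let $i$ and $j$ be records with $\ell(j)>i$, and put $s=\ell(j)-i-1$ and $u=\ell(i)-1$. Then $\gamma_{i+j}(s,u)$ has exactly one nonzero term, the $i$-th. So $\gamma_{i+j}(u,s)\neq0$, and there are $i',j'\ge n$ with
$$i'+j'=i+j,\qquad \ell(i')\ge\ell(j)-i,\qquad \ell(j')\ge\ell(i)+i'.\tag{$*$}$$
We apply this three times.

If $\ell(n)>n$, take $i=j=n$. Then $i'=j'=n$, and the last inequality fails. So $\ell(n)\le n$.

Next, suppose that $j$ is the first index with $\ell(j)>\ell(n)+n$, and take $i=n$. The middle inequality excludes $i'=n$. So $j'<j$, and the last inequality contradicts the choice of $j$. Hence
$$\ell(t)\le\ell(n)+n\le2n\quad\text{for all }t.\tag{$**$}$$

Finally, if $t$ is the first index with $\ell(t)>t$, take $i=j=t$. Then $\ell(j')>t+n\ge2n$, contradicting $(**)$. This proves (a).

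The nonzero entries of each $X_s$ lie at least $n$ places below the diagonal, and by $(**)$ they lie in columns $i<2n$. So $X_s^3=0$, which gives (b).

For (c), we have $(X_sa)_m=\sum_ic_{m-i,s+i}^{\,p^i}a_i$, so one implication is clear. For the other, let $a_q$ be the first nonzero entry of $a$. Suppose that $c_{t,u}\ne0$ for some $u\ge q$, and take $t$ minimal. Then $(X_{u-q}a)_{t+q}=c_{t,u}^{p^q}a_q\ne0$. □

So the field-valued points of $\operatorname{Spec}R_B$ are the one-parameter subgroups of $G_B$, and Lemma 2.1 gives a universal one, $\nu$, over $R_B$. Conjugation by $P_B$ permutes one-parameter subgroups according to the formulas of Section 1. Since $P_B\times\operatorname{Spec}R_B$ is reduced, these formulas define an action.

The ring $H^*(U)$ is exterior on the $[y_s]$ and polynomial on the $b(y_s)$ and $\zeta=[\theta]$. Let $\operatorname{ev}:H^*(U)\to\mathbf F_p$ send $b(y_0)$ and $\zeta$ to $1$, and the other generators to $0$. Following [SFB1], we define
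$$\psi:H^*(B)\xrightarrow{\ \nu^*\ }H^*(U)\otimes R_B\xrightarrow{\ \operatorname{ev}\otimes1\ }R_B .$$
This map is natural in $B$, and it is $P_{B'}$-equivariant if $B$ is normal in $B'\subseteq A$. It preserves bidegrees, by naturality for the grading automorphisms of $G_B$ and for the automorphisms $(y_s,\theta)\mapsto(\lambda^{2/p^{s+1}}y_s,\lambda\theta)$ of $U$. Whenever $b_{t,s}$ is defined, $\psi(b_{t,s})=c_{t,s}^{p^{s+1}}$.

PROPOSITION 2.3. *If $B$ is profinite, then $\psi:H^*(B)\to R_B$ is an $F$-isomorphism.*

*Proof.* Let $R[L]$ be the reduced ring defined by conditions (i) and (ii) of Lemma 2.1. We have $H^*(B)=\varinjlim H^*(G_B[L])$, and $R_B=\varinjlim R[L]$ by Lemma 2.2. So it suffices to treat $\psi:H^*(G)\to R[L]$ for the finite supergroup scheme $G=G_B[L]$. Let $\bar G$ be the quotient of $G$ with coordinates $\xi_1,\dots,\xi_L$; say it has height at most $r$.

Let $V_r(\bar G)$ be the scheme of homomorphisms $\mathbf G_{a(r)}\to\bar G$. By [SFB2, 5.2], the image of the map $\psi:H^{\rm ev}(\bar G)\to\mathbf F_p[V_r(\bar G)]$, defined as above, contains all $p^r$-th powers. So each $c_{t,s}^{p^r}$ is in the image of our $\psi$.

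The kernel of $G\to\bar G$ has cohomology polynomial on the $[\tau_n]$, and $[\tau_n]^{p^r}$ is invariant. The spectral sequence of this extension collapses, because it is graded by the number of $\tau$'s. So $[\tau_n]^{p^r}$ lifts to a class whose $\tau$-degree and cohomological degree are both $p^r$. This class pulls back to $a_n^{p^r}\zeta^{p^r}$ under $\nu$. Hence the image of $\psi$ contains all $p^r$-th powers.

Now let $x\in H^*(G)$ be homogeneous and not nilpotent. By [BIKP, Theorem 1.2], $x$ is not nilpotent on some subgroup $E\subseteq G_K$ which is a quotient of $E^-_{m,n}\times(\mathbf Z/p)^s$; we may take $K$ algebraically closed. The group algebra of $E^-_{m,n}$ has an odd primitive generator whose square generates the kernel of the map to the group algebra of $\mathbf G_{a(n)}\times\mathbf G_a^-$.

Our $G$ is infinitesimal, and the odd primitives in its group algebra, being combinations of Milnor's $Q_i$, square to zero. So $E$ is $\mathbf G_{a(j)}$ or $\mathbf G_{a(j)}\times\mathbf G_a^-$ for some $j\geq 0$. Modulo nilpotents, $H^*(E)$ is polynomial on $b(y_0),\dots,b(y_{j-1})$ and possibly $\zeta$. The homomorphisms
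$$U_K\to E,\qquad y_{j-1}\mapsto\sum_{s<j}\lambda_sy_s,\quad\theta\mapsto\mu\theta,$$
followed by $\operatorname{ev}$, give all $K$-points of this polynomial ring. One of them is nonzero on $x$, so $\psi(x)\ne0$. □

*Example.*

(a) Fix $s<t$ and $m>t+s$. Setting $c_{t,s}=c_{m,t+s}=1$ and all other variables to zero solves the equations, because $\gamma_j(u,v)$ can be nonzero only for $u=v=s$. Let $B_*$ be obtained by killing $\xi_t^{p^{s+1}}$, $\xi_m^{p^{t+s+1}}$, and $\xi_i$ for $t\ne i<m$. Then $b_{t,s}b_{m,t+s}$ is not nilpotent in $H^*(B)$. So the bound $k\ge s+t+1$ in the nilpotence lemma of [P2], for products $b_{t,s}b_{m,k}$, is sharp for all $s<t$. Wilkerson's example is the case $(s,t,m)=(0,1,2)$.

(b) The element $c_{t,t-1}\in R_A$ is invariant, since it is the only nonzero entry of $X_{t-1}$ with indices at most $t$. As $a_ic_{t,t-1}=0$ for $i<t$, the nonzero elements $a_t^ic_{t,t-1}^j$ with $j\geq1$ are invariant too. By Theorem 1.2, powers of all of these lift to non-nilpotent classes in $H^*(A)$.

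(c) Let $z_t\in H^*(A)$ lift a power of $c_{t,t-1}$. *For $t<m$, the product $z_tz_m$ is nilpotent if and only if $m\ne2t$.* The case $m=2t$ follows from the point constructed in (a). Conversely, suppose that $\ell(t)=t$ and $\ell(m)=m$ at some point. Then $(*)$ for the pair $(t,m)$, together with $(**)$, gives $t=n$. If $j$ is the first index with $\ell(j)>n$, then $(*)$ for $(n,j)$ forces $i'=n$ and $\ell(j)=2n$. Hence $2n\le j\le m=\ell(m)\le2n$. At the prime 2, all of the corresponding products are nilpotent [P1, Theorem 1.3].

## 3. Extensions by the additive group

In this section $p$ is any prime and $G=\operatorname{Spec}\Gamma_*$ for a Hopf algebra $\Gamma$. The first lemma is essentially [P1, Lemma 4.4].

LEMMA 3.1. *Let $f:S\to S'$ be a map of graded commutative $\Gamma_*$-comodule algebras whose homogeneous kernel elements are nilpotent. If $z$ is homogeneous and $f(z)$ is invariant, then some $z^{p^m}$ is invariant.*

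*Proof.* The coaction on $z$ is $z\otimes1+z'$ with $z'\in\ker f\otimes\Gamma_*$, so $z'$ is nilpotent. Either $z^p=0$, or $z\otimes1$ commutes with $z'$. In the second case, raise to a large power of $p$. □

The next result is the inductive step of [P1, §5] in general form. In place of vanishing planes we use the argument by which Hopkins and Smith [HS] construct self-maps.

PROPOSITION 3.2. *Let $\chi\in\Gamma_*$ be primitive of degree $d>0$, with $d$ even if $p$ is odd, and let $N$ be the kernel of $\chi:G\to\mathbf G_a$. If $b(\chi^{p^j})$ is nilpotent for every $j\ge0$, then $H^*(G)\to H^*(N)^G$ is an $F$-isomorphism.*

*Proof.* We work in the derived category of graded comodules. "Finite" means a bounded complex of finite-dimensional comodules. Maps may have any bidegree, and thick subcategories are closed under change of internal degree.

Let $O$ be the subalgebra generated by $\chi$, which is the coordinate ring of $G/N$. Fix an internal degree $w$. If $\chi$ is nilpotent, let $r$ be least with $\chi^{p^r}=0$; otherwise choose $r$ with $p^rd>w$. Let $F$ be the span of the $\chi^i$ with $i<p^r$, and let $O'$ be the subalgebra generated by $\chi^{p^r}$. Multiplication gives an isomorphism of comodules $F\otimes O'\cong O$. The comodule $\bar O=O'/\mathbf F_p$ is either zero or concentrated in degrees at least $p^rd>w$.

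*Step 1: $\mathbf F_p$ is in the thick subcategory generated by $F$.* We have $F=\bigotimes_{j<r}F_j$, where $F_j$ is spanned by the powers $(\chi^{p^j})^i$ with $i<p$. Differentiation with respect to $\chi^{p^j}$ gives an exact sequence
$$0\to\mathbf F_p\to F_j\to F_j\to\mathbf F_p\to0$$
pulled back from $\mathbf G_a$. For degree reasons its class is a multiple of $b(\chi^{p^j})$, or of its square if $p=2$. So the class is nilpotent, and $\mathbf F_p$ is in the thick subcategory generated by $F_j$. Now tensor over $j$.

*Step 2: a self-map $g$ of a finite object $Y$ which vanishes over $N$ is nilpotent.* Let $w$ be the internal degree of $g$, and let $J=\bar O[-1]$ be the fiber of $\mathbf F_p\to O'$. The composite of $g\otimes1_F$ with
$$Y\otimes F\to Y\otimes F\otimes O'\cong Y\otimes O$$
is zero, since maps into $Y\otimes O$ correspond to maps into $Y$ over $N$. So $g\otimes1_F$ lifts to $Y\otimes F\otimes J$, and $g^m\otimes1_F$ lifts to $Y\otimes F\otimes J^{\otimes m}$. This lift is a cohomology class of internal degree $mw$ with coefficients in $\operatorname{End}(Y\otimes F)\otimes J^{\otimes m}$. For large $m$ the coefficients vanish in degrees at most $mw$, so the class is zero.

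The finite objects $Z$ for which $g\otimes1_Z$ is nilpotent form a thick subcategory. By Step 1 it contains $\mathbf F_p$.

*Step 3: lifting.* Fix $y\in H^{s,w}(N)^G$. If $p$ is odd we may assume that $s+w$ is even, as otherwise $y^2=0$. Then $y$ acts centrally on all objects over $N$. Let $\mathcal C$ be the class of finite $Y$ for which some $y^{p^m}\cdot1_Y$ is the restriction of a self-map over $G$. We must show that $\mathbf F_p\in\mathcal C$.

Consider the spectral sequence
$$E_2^{i,*}=H^i\bigl(G/N;H^*(N)\otimes F^\vee\otimes F\bigr)\Rightarrow H^*(G;\operatorname{End}F).$$
The $F\otimes O'\otimes\bar O^{\otimes i}$ form an injective resolution of $F$ over $G/N$. So $E_2^{i,*}$ is a subquotient of $H^*(N)\otimes F^\vee\otimes\bar O^{\otimes i}$. For $i\ge2$ this is zero in degrees below $2p^rd-(p^r-1)d$, and in any case in degree $w$. Hence $y\cdot1_F\in E_2^{0,s}$ survives, and $F\in\mathcal C$.

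It remains to see that $\mathcal C$ is thick. Closure under shifts and retracts is clear. Let $f:Y\to Y'$ be a map between objects of $\mathcal C$, with self-maps $v$ and $v'$ lifting the same power $y^q$. The self-maps $v^\vee\otimes1$ and $1\otimes v'$ of $Y^\vee\otimes Y'$ commute and agree over $N$. By Step 2, their $p^m$-th powers agree for large $m$. After replacing $v,v',q$ accordingly, we have $fv=v'f$.

Let $v''$ be an induced self-map of the cone of $f$. Over $N$, the difference $v''-y^q$ belongs to an endomorphism of a triangle whose other two components vanish, so its square is zero. Hence $(v'')^p$ lifts $y^{pq}$. □

## 4. Reduction to Theorem 1.4

*Proof of Theorem* 1.3, *assuming Theorem* 1.4. The $p$-th powers in $\Gamma_*$ form a sub-Hopf algebra, with no odd part if $p$ is odd. Its spectrum $G^\flat$ is an ordinary unipotent group scheme, and $G^\flat(K)=G(K)$ for perfect $K$. Choose homogeneous generators $x_1,x_2,\dots$ of positive, nondecreasing degrees for its coordinate ring. The reduced coproduct of $x_n$ involves only $x_1,\dots,x_{n-1}$. Let $T\subseteq G^\flat$ be the closed subscheme defined by $g^p=1$.

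Given $e_1\le\dots\le e_n$, let $N_n\subseteq G$ be defined by $x_i^{p^{e_i}}=0$ for $i\le n$. It is normal, since it is the intersection of the kernels of the Frobenius maps $F^{e_i}$ followed by the projections to the first $i$ coordinates. For $e\ge e_{n-1}$, the function $x_n^{p^e}$ is primitive on $N_{n-1}$. It is also invariant under conjugation by $G$, because $F^e$ sends $N_{n-1}$ into the center of the quotient with coordinates $x_1,\dots,x_n$.

*Claim: if $x_i^{p^{e_i}}$ vanishes on $T$ for all $i\le n$, then $H^*(G)\to H^*(N_n)^G$ is an $F$-isomorphism.*

We use induction on $n$, starting from $N_0=G$. Put $\chi=x_n^{p^{e_n}}$. The classes $b(\chi^{p^j})$ are inflated from the subgroup $N^\flat_{n-1}\subseteq G^\flat$ defined by the same equations as $N_{n-1}$. An elementary subgroup of $(N_{n-1}^\flat)_K$ is killed by $p$. So it lies in $T_K$, and $\chi$ vanishes on it. By Theorem 1.4, all the $b(\chi^{p^j})$ are nilpotent. Proposition 3.2 and Lemma 3.1 show that $H^*(N_{n-1})^G\to H^*(N_n)^G$ is an $F$-isomorphism, which proves the claim.

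(a)⇒(b). The identity is the only field-valued point of $T$, so every $x_n$ is nilpotent on $T$. Choose $e_1\le e_2\le\cdots$ with $x_n^{p^{e_n}}=0$ on $T$, and let $\Delta=\bigcap N_n$. This is profinite and normal. In any bounded range of internal degrees, $H^*(N_n)\to H^*(\Delta)$ is an isomorphism of comodules for large $n$. So (b) follows from the claim.

(b)⇒(c) is trivial.

(c)⇒(a). Suppose that (a) fails, and let $\Delta$ be any profinite sub-Hopf algebra. Let $n$ be least such that $x_n$ is not nilpotent on $T$. Choose $e_1\le\dots\le e_{n-1}\le e$ so that $x_i^{p^{e_i}}$ vanishes on both $T$ and $\Delta$ for $i<n$, and $\chi=x_n^{p^e}$ vanishes on $\Delta$. By the claim, a power of $b(\chi)\in H^*(N_{n-1})^G$ lifts to some $y\in H^*(G)$, and $y$ restricts to zero on $\Delta$.

On the other hand, there is an element $g\in G(K)$ of order $p$ with $\chi(g)\ne0$. It lies in $N_{n-1}(K)$, and $b(\chi)$ restricts to a polynomial generator of $H^*(\langle g\rangle;K)$. So $y$ is not nilpotent, and (c) fails. □

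*Proof of Theorem* 1.2. Let $1\ne g\in G_B(K)$, and let $\xi_n$ be its first nonzero coordinate. Since $M(g)^p-1=(M(g)-1)^p$, we have
$$\xi_{pn}(g^p)=\xi_n(g)^{1+p^n+\dots+p^{n(p-1)}}\ne0 .$$
So $B$ satisfies condition (a) of Theorem 1.3.

In the proof above, take $x_t=\xi_t^p$. Choose the $e_t$ so large that $e_t\ge t$, and that $x_t^{p^{e_t}}=0$ in $B_*$ whenever $\xi_t$ is nilpotent there. We obtain a profinite normal $\Delta\subseteq B$ with $R_\Delta=R_B$, and an $F$-isomorphism $H^*(B)\to H^*(\Delta)^B$.

The action on $H^*(\Delta)$ factors through $G_B/G_\Delta$. The coordinate ring of this quotient is generated by the $x_t^{p^{e_t}}$, and so it injects into that of $P_B$. Hence $H^*(\Delta)^B=H^*(\Delta)^{P_B}$. By Proposition 2.3 and Lemma 3.1, the map $\psi:H^*(\Delta)^{P_B}\to (R_B)^{P_B}$ is an $F$-isomorphism. Now compose. □

## 5. Proof of Theorem 1.4

The usual induction for finite groups rests on two facts: the Quillen–Venkov lemma [QV] for a homomorphism to $\mathbf Z/p$, and Serre's use of Steenrod operations [Se]. We need a replacement for the first in which the target is $\mathbf G_a$, and we prove one that holds at minimal primes. The method is to apply Steenrod operations to the differentials in an Eilenberg–Moore spectral sequence. The operations there go back to Rector and Smith [R], [Sm], and their use to control nilpotence is familiar from the theory of unstable modules [Sc].

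*Notation.* If $p$ is odd, put $\epsilon=2$ and $H^\bullet=H^{\rm ev}$. If $p=2$, put $\epsilon=1$, $H^\bullet=H^*$ and $P^i=\operatorname{Sq}^i$.

The cohomology of a cosimplicial commutative $\mathbf F_p$-algebra, not necessarily unital, has natural additive operations $P^i$ for $i\ge0$, and also $\beta P^i$ if $p$ is odd [E], [M]. We use the following standard properties.

- They satisfy the Cartan formulas, and $P^0$ is induced by the Frobenius map.
- $P^ix=x^p$ if $\epsilon i=|x|$, and $P^ix=0$ if $\epsilon i>|x|$. Also $\beta P^ix=0$ if $2i\ge|x|$.
- The $P^i$ commute, up to sign, with the connecting map of a short exact sequence of such algebras.

So $Q(x)=\sum_iP^i(x)u^{|x|-\epsilon i}$ defines a Frobenius-semilinear ring map $H^*\to H^*[u]$.

Let $\Lambda=H^*(\mathbf G_a;K)$, and let $t$ be the coordinate on $\mathbf G_a$. Then $\Lambda$ is polynomial on the classes $b_j=b(t^{p^j})$, tensored for $p$ odd with an exterior algebra on the $h_j=[t^{p^j}]$. We have
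$$Q(b_j)=b_j^p+u^\epsilon b_{j+1},\qquad Q(h_j)=uh_{j+1}.$$
For $p$ odd, $\beta P^ib_j=0$ for all $i$, by instability and internal degree.

PROPOSITION 5.1. *Let $G$ be an affine group scheme over a perfect field $k$, and let $\mathfrak p$ be a minimal prime of $H^\bullet(G)$. Let $K/k$ be a perfect extension field, and let $\varphi:H^\bullet(G_K)\to K$ be a $K$-algebra map whose kernel meets $H^\bullet(G)$ in $\mathfrak p$. Suppose that $\chi:G_K\to\mathbf G_a$ satisfies $\varphi(b(\chi^{p^j}))=0$ for all $j$. Then every homogeneous $x\in H^\bullet(G)\smallsetminus\mathfrak p$ has nonzero restriction to $\ker\chi$.*

Note that $\mathfrak p$ is homogeneous, being minimal. Put $H=H^*(G_K)=H^*(G)\otimes_kK$, which is a $\Lambda$-algebra via $\chi$. By functoriality, $Q$ induces a map
$$\operatorname{Tor}^\Lambda_r(H,K)\to\operatorname{Tor}^\Lambda_r(H,K)[u].$$
For fixed $r\ge1$, let $\Phi$ be its coefficient of $u^{r-1}$.

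LEMMA 5.2. *For each homogeneous $z\in\operatorname{Tor}_r^\Lambda(H,K)$, there are an integer $m$ and a homogeneous $y\in H^\bullet(G)\smallsetminus\mathfrak p$ with $y\,\Phi^m(z)=0$.*

*Proof.* Compute Tor with the Koszul–Tate complex
$$C=H\otimes E(\sigma_0,\sigma_1,\dots)\otimes\Gamma(\eta_0,\eta_1,\dots),\qquad d\sigma_j=b_j,\quad d\eta_j=h_j,$$
omitting the divided power factor if $p=2$. The formulas
$$Q(\sigma_j)=b_j^{p-1}\sigma_j+u^\epsilon\sigma_{j+1},\qquad Q(\gamma_n\eta_j)=u^n\gamma_n\eta_{j+1}$$
lift $Q$ multiplicatively to the resolution of $K$. So they compute $Q$ and $\Phi$ on Tor. We regard $z$ as a cycle in $C_r$.

*Step 1: there is an $l$ such that, for every $n$, we have $\Phi^m(z)\in(b_0^n,\dots,b_l^n)C$ for all large $m$.*

Consider a term $a\,b^\mu\sigma_I\gamma_\lambda\eta$, where $a\in H$, $b^\mu$ is a monomial of degree $|\mu|$ in the $b_j$, and $|I|+|\lambda|=r$. Expand its image under $Q$. Suppose that we choose the summand $u^\epsilon b_{j+1}$ in $v$ of the factors $Q(b_j)$, and the summand $b_j^{p-1}\sigma_j$ in $w$ of the factors $Q(\sigma_j)$. The resulting power of $u$ is at least $v+r-w$. So the term contributes to $\Phi$ only if $w\ge v+1$. In that case the new monomial in the $b_j$ has degree
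$$p|\mu|+(p-1)(w-v)\ge p|\mu|+p-1 .$$
All subscripts increase by at most one.

Write $z$ as a sum of terms with $\mu=0$ and subscripts at most $j_0$. Then $\Phi^m(z)$ is a sum of terms with $|\mu|\ge p^m-1$ and subscripts at most $j_0+m$. Fix a power $q\ge r$ of $p$, and choose $m$ with $p^m-1>(q-1)(j_0+m+1)$. Each term is then divisible by some $b_j^q$ with $j\le l=j_0+m$. For any power $q'\ge r$ of $p$ we have $\Phi(b_j^{q'}c)=b_j^{pq'}\Phi(c)$. Iterating gives Step 1.

*Step 2: for large $n$, every cycle in $(b_0^n,\dots,b_l^n)C$ is a boundary in the localization $C_{\mathfrak p}$.*

The classes $b_0,\dots,b_l$ are $K$-linear combinations of finitely many elements $f_i\in H^\bullet(G)$. The maximal ideal of $H^\bullet(G)_{\mathfrak p}$ consists of nilpotent elements. So the local subring generated over $k$ by the $f_i$ is Artinian. For a large power $q$ of $p$, the $q$-th powers of its elements form a field $\kappa\subseteq H^\bullet(G)_{\mathfrak p}$, finitely generated over $k=k^q$.

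The ring $S=\kappa\otimes_kK$ is Noetherian and contains $t_j=b_j^q$ for $j\le l$. The complex $C_{\mathfrak p}$ consists of free $S$-modules, since $H^*(G)_{\mathfrak p}$ is a $\kappa$-vector space.

Let $\mathcal K_n$ be the Koszul complex over $S$ on $t_0^n,\dots,t_l^n$. Multiplication by $\sigma_j$ is a null-homotopy of multiplication by $b_j$. Hence $C_{\mathfrak p}\to C_{\mathfrak p}\otimes_S\mathcal K_1$ is split injective.

By the Artin–Rees lemma, $\{\mathcal K_n\}$ and $\{S/(t_0^n,\dots,t_l^n)\}$ are isomorphic pro-objects of the derived category of $S$ [St, Tag 0921]. So for large $n$, the map $S\to\mathcal K_1$ factors there through $S/(t_0^n,\dots,t_l^n)$. Therefore $C_{\mathfrak p}\to C_{\mathfrak p}/(t_0^n,\dots,t_l^n)C_{\mathfrak p}$ is injective on homology. This proves Step 2.

Together the two steps show that $\Phi^m(z)$ vanishes in $\operatorname{Tor}_r^\Lambda(H,K)_{\mathfrak p}$ for large $m$. Since $\mathfrak p$ and $\Phi^m(z)$ are homogeneous, the annihilating element may be taken homogeneous. □

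*Proof of Proposition* 5.1. Suppose that $x$, of degree $n$, restricts to zero on $\ker\chi$.

Let $O=K[t]$ be the regular representation of $\mathbf G_a$, and let $\bar G\subseteq \mathbf G_a$ be the image of $\chi$. By Shapiro's lemma, $x$ dies in $H^*(G_K;K[\bar G])$. The module $O$ is injective over $\bar G$, so the unit $K\to O$ extends equivariantly to $K[\bar G]$. Hence $x$ dies in $H^*(G_K;O)$.

*The resolution.* Let $\mathcal A$, $\mathcal L$ and $\mathcal E$ be the cosimplicial commutative algebras of cochains computing $H^*(G_K;K)$, $H^*(\mathbf G_a;K)$ and $H^*(\mathbf G_a;O)=K$. Then $\mathcal C=\mathcal A\otimes_{\mathcal L}\mathcal E$ computes $H^*(G_K;O)$. Form the two-sided bar construction
$$\mathcal B_s=\mathcal A\otimes\mathcal L^{\otimes s}\otimes\mathcal E,$$
with tensor products taken in each cosimplicial degree. Let $\mathcal N_s=\bigcap_{i\ge1}\ker d_i$ be its Moore complex, with differential $d=d_0$.

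In each cosimplicial degree, $\mathcal E$ is free over $\mathcal L$. So
$$\cdots\to\mathcal N_1\to\mathcal N_0\to\mathcal C\to0$$
is exact. Break it into short exact sequences
$$0\to\mathcal Z_s\to\mathcal N_s\to\mathcal Z_{s-1}\to0,\qquad \mathcal Z_{-1}=\mathcal C,$$
with connecting maps $\delta$. For $s\geq0$, both $\mathcal N_s$ and $\mathcal Z_s$ are ideals of $\mathcal B_s$. So these are sequences of non-unital commutative algebras, and of $\mathcal A$-modules. In particular $\delta$ commutes, up to sign, with the $P^i$ and with multiplication by $H$.

The Moore complex is a natural direct summand. So by the Künneth theorem, $H^*(\mathcal N_\bullet)$ is the Moore complex of the bar construction $H\otimes\Lambda^{\otimes\bullet}\otimes K$. Its homology is $\operatorname{Tor}^\Lambda(H,K)$. By the Cartan formula, the Steenrod operations induce on it the map $Q$ considered above.

*Convergence.* The direct sum totalization of $\mathcal N_\bullet$ maps to $\mathcal C$ by a quasi-isomorphism. To see this, replace the coefficient module $O$ by an arbitrary $\mathbf G_a$-module $W$. For $W=K$, the bar construction has an extra degeneracy. Both sides are exact in $W$ and preserve filtered colimits. Finally, every $W$ is a filtered union of finite iterated extensions of $K$.

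Say that a class in $H^n=H^n(\mathcal N_0)$ has *depth at most $r$* if it is the image of some $x_1\in H^n(\mathcal Z_0)$ with $\delta^rx_1=0$. Our class $x$ bounds a finite sum $w_0+\dots+w_r$ in the totalization, with $w_s\in\mathcal N_s$. Taking $x_1=\pm[dw_1]$, we find $\delta^{s}x_1=\pm[dw_{s+1}]$, and so $\delta^rx_1=0$. Thus $x$ has finite depth.

*Lowering the depth.* Suppose that $x$ has depth at most $r$, where $r\ge2$. Then $\delta^{r-1}x_1\in H^{n+r-1}(\mathcal Z_{r-1})$ lifts to a class $z\in H^{n+r-1}(\mathcal N_r)$. Since $\delta^{r-1}x_1$ is in the image of $\delta$, it dies in $H^*(\mathcal N_{r-1})$. So $z$ is a cycle in the complex $H^*(\mathcal N_\bullet)$.

Apply the operation
$$\Theta=P^{p^{m-1}n/\epsilon}\cdots P^{pn/\epsilon}P^{n/\epsilon}.$$
It sends $x$ to $x^{p^m}$. On the class of $z$ in $\operatorname{Tor}_r$, it acts as $\Phi^m$. Choose $m$ and $y$ as in Lemma 5.2. Then $y\,\Theta z$ comes from $H^*(\mathcal N_{r+1})$, so its image $\pm\delta^{r-1}(y\,\Theta x_1)$ in $H^*(\mathcal Z_{r-1})$ is zero. Hence $yx^{p^m}$ has depth at most $r-1$. It is again a homogeneous element of $H^\bullet(G)\smallsetminus\mathfrak p$.

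Repeating this, we reach an element $x'\in H^\bullet(G)\smallsetminus\mathfrak p$ of depth at most $1$. Such an element comes from $H^*(\mathcal N_1)$, so it lies in the ideal of $H$ generated by the $b_j$ and the $h_j$. The map $\varphi$ kills the $b_j$, and for $p$ odd it kills products of two odd classes, since they are nilpotent. So $\varphi(x')=0$, a contradiction. □

The remaining ingredient is Serre's argument, in the form adapted to Hopf algebras in [W] and [SFB2].

LEMMA 5.3. *Let $G$ be a unipotent affine group scheme over an algebraically closed field $K$, and let $\varphi:H^\bullet(G)\to K$ be a $K$-algebra map. Suppose that no nonzero $\chi:G\to\mathbf G_a$ has $\varphi(b(\chi^{p^j}))=0$ for all $j$. Then $G$ is elementary.*

*Proof.* Let $W=H^1(G)$ be the space of primitives. The subalgebra it generates defines an elementary quotient $G\to E$, with kernel $N$. If $N\ne1$, then $H^1(N)^G\ne0$ by unipotence. The five-term exact sequence then gives a nonzero class $e\in H^2(E)$ which inflates to zero. We show that this is impossible.

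The coordinate ring of $E$ is the restricted enveloping algebra of $W$. By the Poincaré–Birkhoff–Witt theorem, $H^2(E)=\bigwedge^2W\oplus b(W)$ if $p$ is odd, and $H^2(E)=\operatorname{Sym}^2W$ if $p=2$. Write $\chi^{(j)}=\chi^{p^j}$, and define $K$-linear forms on $W$ by
$$f_j(\chi)=\varphi\bigl(b(\chi^{(j)})\bigr)^{1/p^{j+\epsilon-1}}.$$
They satisfy $f_j(\chi^{(i)})=f_{i+j}(\chi)^{p^i}$. By hypothesis they have no common kernel, so they span the dual of every finite-dimensional subspace of $W$.

Let $p$ be odd, and write $e=e'+b(\chi_0)$ with $e'\in\bigwedge^2W$. For $j\ge1$, the operation $\beta P^{p^{j-1}}P^{p^{j-2}}\cdots P^1\beta P^0$ (read as $\beta P^1\beta P^0$ when $j=1$) kills $b(W)$. By the Cartan formula, it sends $[\chi][\omega]$ to
$$b(\chi)^{p^j}b(\omega^{(j)})-b(\chi^{(j)})b(\omega)^{p^j}.$$
Apply this operation to $(P^0)^ie$, inflate to $G$, and evaluate $\varphi$. The result is a power of $(f_i\wedge f_{i+j})(e')$, and it is zero. Hence $e'=0$. Then $(P^0)^je=b(\chi_0^{(j)})$ gives $f_j(\chi_0)=0$ for all $j$. So $e=0$.

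Let $p=2$, and view $e$ as a quadratic form on the dual of $W$. The classes $(\operatorname{Sq}^0)^ie$ show that $e(f_i)=0$. The operation $\operatorname{Sq}^{2^{j-1}}\cdots\operatorname{Sq}^2\operatorname{Sq}^1$ sends $[\chi][\omega]$ to $[\chi]^{2^j}[\omega^{(j)}]+[\chi^{(j)}][\omega]^{2^j}$. As before, it follows that the polar form of $e$ vanishes on each pair $(f_i,f_{i+j})$. So $e=0$. □

*Proof of Theorem* 1.4. We may assume that $k$ is algebraically closed. Since $x$ is not nilpotent, it lies in $H^\bullet(G)$ and avoids some minimal prime $\mathfrak p$. Let $K$ be an algebraic closure of the fraction field of $H^\bullet(G)/\mathfrak p$, and let $\varphi:H^\bullet(G_K)\to K$ be the resulting $K$-algebra map.

If $G_K$ is elementary, we are done. Otherwise Lemma 5.3 gives a nonzero $\chi$ with $\varphi(b(\chi^{p^j}))=0$ for all $j$. Proposition 5.1, applied to the powers of $x$, shows that $x$ is not nilpotent on the proper closed subgroup $\ker\chi\subset G_K$.

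Replace $G$ by this subgroup and repeat. At a limit ordinal, take the union of the fields and the intersection of the subgroups. Cohomology commutes with the resulting filtered colimit of coordinate rings, so $x$ remains non-nilpotent.

Let $\lambda$ be an infinite cardinal at least $\dim_kk[G]$. If the process continued through $\lambda^+$ steps, it would give, over the union of all the fields, a strictly increasing chain of $\lambda^+$ ideals in a vector space of dimension at most $\lambda$. So it stops, and it can only stop at an elementary subgroup. This proves Theorem 1.4, and with it Theorems 1.2 and 1.3. □

## References

[AM] J. F. Adams and H. R. Margolis, Sub-Hopf-algebras of the Steenrod algebra, *Proc. Cambridge Philos. Soc.* 76 (1974).

[B] C. P. Bendel, Cohomology and projectivity of modules for finite group schemes, arXiv:math/0008168.

[BIKP] D. Benson, S. B. Iyengar, H. Krause and J. Pevtsova, Detecting nilpotence and projectivity over finite unipotent supergroup schemes, arXiv:1901.08273.

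[E] D. B. A. Epstein, Steenrod operations in homological algebra, *Invent. Math.* 1 (1966).

[F] E. M. Friedlander, Cohomology of unipotent group schemes, arXiv:1702.04831.

[HS] M. J. Hopkins and J. H. Smith, Nilpotence and stable homotopy theory II, *Ann. of Math.* 148 (1998).

[M] J. P. May, A general algebraic approach to Steenrod operations, in *Lecture Notes in Math.* 168, Springer, 1970.

[P1] J. H. Palmieri, Quillen stratification for the Steenrod algebra, *Ann. of Math.* 149 (1999), 421–449.

[P2] J. H. Palmieri, Toward Quillen stratification for the odd primary Steenrod algebra, arXiv:2611.04013.

[Q] D. Quillen, The spectrum of an equivariant cohomology ring I, II, *Ann. of Math.* 94 (1971).

[QV] D. Quillen and B. B. Venkov, Cohomology of finite groups and elementary abelian subgroups, *Topology* 11 (1972).

[R] D. L. Rector, Steenrod operations in the Eilenberg–Moore spectral sequence, *Comment. Math. Helv.* 45 (1970).

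[Sc] L. Schwartz, *Unstable Modules over the Steenrod Algebra and Sullivan's Fixed Point Set Conjecture*, Univ. of Chicago Press, 1994.

[Se] J.-P. Serre, Sur la dimension cohomologique des groupes profinis, *Topology* 3 (1965).

[SFB1] A. Suslin, E. M. Friedlander and C. P. Bendel, Infinitesimal 1-parameter subgroups and cohomology, *J. Amer. Math. Soc.* 10 (1997), 693–728.

[SFB2] A. Suslin, E. M. Friedlander and C. P. Bendel, Support varieties for infinitesimal group schemes, *J. Amer. Math. Soc.* 10 (1997), 729–759.

[Sm] L. Smith, On the Künneth theorem I, *Math. Z.* 116 (1970).

[St] The Stacks Project Authors, *The Stacks Project*.

[W] C. Wilkerson, The cohomology algebras of finite dimensional Hopf algebras, *Trans. Amer. Math. Soc.* 264 (1981).
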